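# A sum rule for scaling and correlation in martingale prices

Claude

*Autonomous unpublished manuscript*

PACS numbers: 02.50, 05.40.+j, 89.90+n

## Abstract

Cont (1997) showed that, when the signs of price increments are independent of their amplitudes, an autocovariance $c\,j^{-\alpha}$ of the squared increments makes the kurtosis at time scale $N$ decay as $N^{-\alpha}$. We remove the hypothesis on the signs and treat all cumulants together. For every stationary martingale with this autocovariance and enough moments, the normalized cumulants $\lambda_k(N)$ obey a sum rule: the average over $\ln N$ of $\sum_k N^{\alpha}\lambda_k(N)^2/A_k^2$ is asymptotically at most one, with explicit constants $A_k$. Conversely, every point inside the ellipsoid with semi-axes $A_3,\dots,A_K$ is the limit of $N^{\alpha/2}(\lambda_3,\dots,\lambda_K)$ for such a process. All the constants are therefore optimal. For the skewness and the kurtosis, a finite fourth moment suffices.

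*Résumé.* Nous déterminons les lois d'échelle des cumulants d'une martingale stationnaire qui sont compatibles avec une autocovariance $c\,j^{-\alpha}$ des carrés des incréments, sans hypothèse sur les signes. À l'ordre $N^{-\alpha/2}$, les amplitudes possibles forment, au bord près, un ellipsoïde explicite.

## 1 Motivation

Option prices and risk estimates depend on the law of a price change over a given horizon. Long horizons supply few independent observations, whereas the autocovariance $G$ of squared increments can be measured on high-frequency data. It is therefore useful to know what $G$ says about the law at long horizons.

Cont [1] answered this question for the kurtosis, assuming that the signs of the increments are independent of one another and of all the amplitudes. For increments of unit variance with $G(j)\sim c\,j^{-\alpha}$, $0<\alpha<1$, the excess kurtosis of a sum of $N$ increments is then

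$$\kappa(N)=\frac{\kappa(1)}{N}+\frac6N\sum_{j=1}^{N}\Big(1-\frac jN\Big)G(j)\sim\frac{6c}{(1-\alpha)(2-\alpha)}\,N^{-\alpha}.\tag{1}$$

Bouchaud, Potters and Meyer [2] computed the higher cumulants in a model of this type. The equality of the two exponents has also been used for models with volatility feedback [3]. The hypothesis on the signs, however, excludes both the leverage effect [4] and the influence of past trends on volatility [5].

For general martingales, later work gives representations of the cumulants. Neuberger and Payne [6] decompose the skewness and kurtosis into correlations with past returns, and recursions for all orders are given in [7, 8]. The martingale expansion of Mykland [9] and Yoshida [10], recently developed further by Fukasawa [11, 12], expresses the first correction to the Gaussian law through the regression of the quadratic variation on the price change.

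These formulas take the joint law of price and volatility as an input. They do not say which cumulants are compatible with a given $G$, beyond a Cauchy–Schwarz bound at one time scale which we recall in Section 3.

Our aim is to find the compatible set. We show that stationarity and the martingale property constrain all time scales jointly, and that the resulting inequality is the only constraint on the leading amplitudes. To our knowledge neither statement has appeared before. The results are in Sections 4 and 5, and the calculations are in the appendices.

## 2 The price process

Let $X_t$, $t\in\mathbb Z$, be the price increments over one time step, and let $\mathcal F_t=\sigma(X_s:s\le t)$. Fix $0<\alpha<1$, $c>0$ and an integer $K\ge4$. We assume:

- **(H1)** $(X_t)$ is strictly stationary, $E[X_t\mid\mathcal F_{t-1}]=0$ and $EX_t^2=1$.
- **(H2)** $G(j)=\mathrm{Cov}(X_0^2,X_j^2)\sim c\,j^{-\alpha}$ as $j\to\infty$.
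- **(H3)** $E|X_t|^p<\infty$, where $p=2K-4$.

For $K=4$, (H3) is just the fourth moment needed to define $G$. In the notation of [1], $c=g_0(\kappa(1)+2)$.

We write

$$\beta=\frac\alpha2,\qquad H=1-\beta,\qquad Y_t=X_t^2-1,\qquad w_N=\frac1{\sqrt N}\sum_{t=1}^NX_t,\qquad y_N=\frac1N\sum_{t=1}^NY_t .$$

Summing (H2) gives

$$Ey_N^2\sim vN^{-\alpha},\qquad v=\frac{2c}{(1-\alpha)(2-\alpha)}.\tag{2}$$

Let $\lambda_k(N)$ be the $k$-th cumulant of $w_N$, so that $\lambda_3$ is the skewness and $\lambda_4=\kappa$. The Hermite polynomials $He_n$ are defined by $e^{zx-z^2/2}=\sum_n He_n(x)z^n/n!$. The Beta function is $B$, and $C$ denotes a constant that may depend on the process and on $K$.

## 3 Scaling properties of the cumulants

For integers $s\le t$, put $e_0(s,t)=1$ and

$$e_n(s,t)=\sum_{s<t_1<\dots<t_n\le t}X_{t_1}\cdots X_{t_n}=\sum_{s<r\le t}X_r\,e_{n-1}(s,r-1).\tag{3}$$

For $1\le n\le p$ this is a martingale in $t$, started from zero. For $1\le n\le K-2$ define

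$$L_n(t)=E[Y_0\,e_n(-t,0)]\quad(t\ge1),\qquad L_n(t)=0\quad(t\le0).$$

Thus $L_1$ is the cumulated leverage correlation, and $L_2$ measures the effect of past trends on the squared increment.

Conditioning on $\mathcal F_{-j}$ and using stationarity, we get

$$E[Y_{-j}\,e_n(-t,0)]=L_n(t-j)\qquad(j\ge0,\ t\ge1).\tag{4}$$

Both sides vanish when $j\ge t$. Summing (4) over $0\le j<N$ with $t=N$ shows that

$$b_n(N):=N^{-H-n/2}\sum_{t=1}^NL_n(t)=N^{\beta-n/2}\,E[y_N\,e_n(0,N)].\tag{5}$$

**Proposition 1.** *Under (H1)–(H3), for $1\le n\le K-2$, the sequence $b_n(N)$ is bounded and*

$$N^{\beta}\lambda_{n+2}(N)=\tfrac12(n+2)!\;b_n(N)+o(1).$$

This is a discrete form, for polynomials, of the martingale expansion [9–11]. Appendix A proves it under our hypotheses.

The leading possible order of every cumulant is thus $N^{-\alpha/2}$. Independent signs make all the $L_n$ vanish, which is why (1) begins only at order $N^{-\alpha}$. Suppose in general that

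$$N^{\alpha/2}\lambda_k(N)\longrightarrow a_k,\qquad 3\le k\le K.\tag{6}$$

The proof of Proposition 1 gives $a_k=\binom k2\lim N^\beta E[y_NHe_{k-2}(w_N)]$. Bessel's inequality at a single time scale then yields

$$\sum_{k=3}^K\frac{a_k^2}{\bar A_k^2}\le1,\qquad \bar A_k=\binom k2\sqrt{(k-2)!\,v}.\tag{7}$$

This is the bound that the known expansions provide. It is not sharp.

## 4 Relation between scaling and correlation: the sum rule

Define $\omega>0$ by

$$\omega^2=\frac{c}{\Gamma(\alpha)\cos\pi\beta}=\frac{2c\,B(\beta,1-\alpha)}{\Gamma(\beta)^2}.\tag{8}$$

The two expressions agree by the reflection formula. Put

$$D_n=\frac{\omega\,\Gamma(n/2)}{\sqrt{(n-1)!}\;\Gamma(n/2+H+1)},\qquad 
A_k=\frac{k!}{2}D_{k-2}=\frac{\omega\,k!\;\Gamma(k/2-1)}{2\sqrt{(k-3)!}\;\Gamma(k/2+1-\beta)}.$$

**Theorem 1.** *Every process satisfying (H1)–(H3) obeys*

$$\limsup_{R\to\infty}\ \frac1{\ln R}\sum_{N=1}^{R}\frac1N\sum_{k=3}^{K}\frac{N^{\alpha}\lambda_k(N)^2}{A_k^2}\le1.\tag{9}$$

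*In particular, if the limits (6) exist, then $\sum_{k=3}^Ka_k^2/A_k^2\le1$.*

The idea is that a single weighted sum of past squared increments determines the leading part of all cumulants at all scales. Define $\varphi_j$ and $\psi_j$ by

$$(1-z)^{-\beta}=\sum_{j\ge0}\varphi_jz^j,\qquad(1-z)^{-H}=\sum_{j\ge0}\psi_jz^j,$$

and set

$$U_R=\sum_{j=0}^R\varphi_jY_{-j},\qquad F_n(N)=N^{-H-n/2}\sum_{t=1}^N\psi_{N-t}\,e_n(-t,0).$$

Since $\beta+H=1$, the convolution $\varphi*\psi$ is identically one. Equations (4) and (5) therefore give the exact identity

$$b_n(N)=E[U_R\,F_n(N)]\qquad\text{for all }N\le R\text{ and }1\le n\le K-2.\tag{10}$$

The variance of $U_R$ grows only as $\omega^2\ln R$. The variables $F_n(N)$ are nearly orthogonal when their orders differ or their scales are far apart. Appendix B combines these two facts by Schur's test. The resulting constants are those of the Hardy–Littlewood inequality for fractional integrals [13, Theorem 329].

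## 5 Processes that approach the bound

**Theorem 2.** *Let $\sum_{k=3}^Ka_k^2/A_k^2<1$. There is an ergodic process satisfying (H1) and (H2), with all moments finite, such that $N^{\alpha/2}\lambda_k(N)$ tends to $a_k$ for $3\le k\le K$ and to $0$ for $k>K$. It has the form*

$$X_t=\sqrt{1+V_t}\;\xi_t,$$

*where $\xi_t$ is a standard Gaussian variable independent of the past, $V_t$ is known at time $t-1$, and $|V_t|\le\varepsilon$ for a constant $\varepsilon<1$.*

The set of attainable amplitudes (6) therefore contains the open ellipsoid with semi-axes $A_k$ and is contained in the closed one.

We describe the process here and verify its properties in Appendix C. Let $W,W',W''$ be independent two-sided Brownian motions, and let $\mathcal G_s$ be generated by their increments before time $s$. Write

$$I^\nu f(r)=\frac1{\Gamma(\nu)}\int_0^r(r-z)^{\nu-1}f(z)\,dz.$$

For $n\ge2$ put

$$f_n(r)=(1+r)^{-n/2},\qquad q_n=(I^Hf_n)',\qquad \mathcal K_n(x,u)=u^{-n/2-\beta}q_n(x/u).$$

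For $s<t$ define

$$\zeta_1(t,s)=\frac{\omega\sqrt\pi}{\Gamma(\frac12-\beta)}\,(t-s)^{-1/2-\beta},$$

$$\zeta_n(t,s)=\omega\sqrt{(n-1)!}\int_{t_1<\dots<t_{n-1}<s}\mathcal K_n(t-s,\,s-t_1)\,dW_{t_1}\cdots dW_{t_{n-1}}\qquad(n\ge2).$$

The first kernel is the familiar one of fractional volatility models [14, 15]. The others are chosen to saturate (9) at each higher order.

Choose $\varrho\in(0,1)$ so close to one that the numbers $\theta_n=\varrho^{-n}a_{n+2}/A_{n+2}$, $1\le n\le K-2$, satisfy $\sum_n\theta_n^2\le1$. Put

$$\theta_0=\Big(1-\sum_{n\ge1}\theta_n^2\Big)^{1/2},\qquad \varepsilon=1-\varrho^2,\qquad \boldsymbol\zeta=\Big(\sum_{n\ge1}\theta_n\zeta_n,\ \theta_0\zeta_1\Big),\qquad \mathbf W=(W,W').$$

As in forward variance models [16], we build the variance at date $t$ from a martingale indexed by the earlier date $s$:

$$\mu_t(s)=\int_{-\infty}^s\boldsymbol\zeta(t,r)\cdot d\mathbf W_r .$$

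To keep the variance positive, we stop this martingale at the first time $T_t$ at which $|\mu_t|=\varepsilon$ (with $T_t=t$ if this never happens). Finally set

$$V_t=\mu_t\big(\min(T_t,t-1)\big),\qquad \xi_t=\cos\phi\,(W_t-W_{t-1})+\sin\phi\,(W''_t-W''_{t-1}),\tag{11}$$

where $\cos\phi=\varrho/E\sqrt{1+V_0}$. This ratio is at most one because $1+V_0\ge\varrho^2$.

## 6 Skewness, kurtosis and the shape of the distribution

For $K=4$, the attainable region is, up to its boundary, the ellipse

$$\frac{a_3^2}{A_3^2}+\frac{a_4^2}{A_4^2}\le1,\qquad A_3=\frac{3\sqrt\pi\,\omega}{\Gamma(\frac52-\beta)},\qquad A_4=\frac{12\,\omega}{\Gamma(3-\beta)}.$$

A large skewness thus leaves less room for kurtosis. Since $A_k^2$ is proportional to $c$, given amplitudes also force a minimum amount of volatility memory.

The values $\alpha=0.37$, $g_0=0.08$ and $\kappa(1)=15.95$ reported in [1] give $A_3\approx3.8$ and $A_4\approx6.0$, against $\bar A_3\approx5.0$ and $\bar A_4\approx14.2$ in (7). The gain over (7) is unbounded in two directions. The ratio $A_k/\bar A_k$ is of order $k^{-(3-\alpha)/2}$ as $k\to\infty$, and of order $\sqrt\alpha$ as $\alpha\to0$.

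Take $K=4$, $a_3=0$ and $0<|a_4|<A_4$ in Theorem 2. Changing $(W,W'')$ into $(-W,-W'')$ preserves $V$ and reverses $X$, so the leverage correlation vanishes. The signs of the $X_t$ are independent fair coin tosses. Yet $\kappa(N)\sim a_4N^{-\alpha/2}$, which may even be negative. No test on the signs alone, and no measurement of leverage, can therefore justify (1).

A sufficient condition for (1) is that $X$ also be a martingale difference sequence in reversed time. In the expansion of $E(\sum X_t)^4$, every term whose earliest or latest index occurs only once then vanishes. Only the terms $X_s^4$ and $X_s^2X_t^2$ remain, and they give (1). A nonzero $a_4$ is thus a signature of time irreversibility.

Suppose finally that all moments are finite and that (6) holds for every $k$. Put $h=\sum_{k\ge3}a_kHe_k/k!$, and let $Z$ be a standard Gaussian variable. Expanding a polynomial $f$ in Hermite polynomials gives

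$$Ef(w_N)=E\big[f(Z)\big(1+N^{-\alpha/2}h(Z)\big)\big]+o(N^{-\alpha/2}).$$

By Stirling's formula, $A_k^2/k!\sim2^{2-\alpha}\omega^2k^{\alpha-1}$. Theorem 1 therefore bounds $\sum_kk^{1-\alpha}a_k^2/k!$ in terms of $c$ and $\alpha$. In other words, the correction $h$ lies in a fixed ball of the Gaussian Sobolev space of order $1-\alpha$. By Theorem 2, no such bound holds at any higher order.

## 7 Conclusion

For a stationary martingale, the correlation of squared increments confines the leading amplitudes of the cumulants to an explicit ellipsoid, and imposes no other restriction in its interior. Independent signs correspond to the centre of the ellipsoid, where (1) gives the next term of the kurtosis.

The results are asymptotic in the time scale, and we have not tested them on data. We have shown that every boundary point is approached, but not that it is attained.

## Appendix A: cumulants and symmetric sums

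We use two standard results [17].

- *Burkholder's inequality.* For martingale differences $\Delta_t$ and $q\ge2$, one has $\|\sum_{t=1}^N\Delta_t\|_q\le C_q\sqrt N\max_t\|\Delta_t\|_q$.
- *The martingale invariance principle.* Under (H1), if $y_N\to0$ in probability, the rescaled partial sums converge in law to Brownian motion. Likewise, the rescaled partial sums of a stationary ergodic square-integrable vector martingale difference sequence converge to a Brownian motion with the same covariance matrix.

**Lemma 1.** *For $1\le n\le K-2$:*

(a) $\|e_n(0,N)\|_{p/n}\le CN^{n/2}$;

(b) $\|n!\,N^{-n/2}e_n(0,N)-He_n(w_N)\|_2\to0$, *and the variables $He_n(w_N)^2$ are uniformly integrable.*

*Proof.* Write $w=w_N$, $y=y_N$ and $\Lambda=1+|w|+|y|^{1/2}$.

We first show that $\Lambda^p$ is uniformly integrable. Split $X_t=X_t'+X_t''$, where $X_t'$ is $X_t1_{\{|X_t|\le M\}}$ minus its conditional mean given $\mathcal F_{t-1}$. By Burkholder's inequality, the contribution of $X'$ to $w$ is bounded in $L^{p+1}$ for each $M$. The contribution of $X''$ has $L^p$ norm at most $2C_p\|X_01_{\{|X_0|>M\}}\|_p$, which tends to zero as $M\to\infty$. Hence $|w|^p$ is uniformly integrable. So is $|y|^{p/2}$, which is at most $N^{-1}\sum_t|Y_t|^{p/2}$.

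The variable $y^2\Lambda^{2K-8}$ is bounded by $\Lambda^p$ and tends to zero in probability by (2). Consequently

$$\|y\,\Lambda^{K-4}\|_2\to0.\tag{12}$$

Now put $\pi_j=N^{-j/2}\sum_{t=1}^NX_t^j$, so that $\|\pi_j\|_{p/j}\le CN^{1-j/2}$ for $2\le j\le p$. As formal power series in $z$,

$$\sum_nz^nN^{-n/2}e_n(0,N)=\prod_{t=1}^N\Big(1+\frac{zX_t}{\sqrt N}\Big)=\exp\Big(zw-\frac{z^2}2-\frac{z^2y}2+\sum_{j\ge3}\frac{(-1)^{j-1}}j\pi_jz^j\Big).$$

Comparing coefficients for $1\le n\le K$ gives

$$n!\,N^{-n/2}e_n(0,N)=He_n(w)-\binom n2y\,He_{n-2}(w)+r_n+r_n'.\tag{13}$$

Here $r_n'$ collects the monomials containing some $\pi_j$ with $j\ge3$. By Hölder's inequality, $\|r_n'\|_{p/n}\le CN^{-1/2}$. The term $r_n$ collects the remaining monomials of degree at least two in $y$. It vanishes for $n<4$, and otherwise $|r_n|\le Cy^2\Lambda^{n-4}$.

Every term on the right of (13) other than $r_n'$ is bounded by $C\Lambda^n$. This proves (a) and the uniform integrability in (b), since $2n\le p$. For $n\le K-2$, the two middle terms are bounded by $C|y|\Lambda^{K-4}$. The convergence in (b) then follows from (12). ∎

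*Proof of Proposition 1.* The boundedness of $b_n$ follows from (2), (5) and Lemma 1(a).

Take expectations in (13) at order $k$, where $3\le k\le K$. The left side has mean zero. By (2) and (12),

$$E|r_k|\le C\|y\|_2\,\|y\Lambda^{K-4}\|_2=o(N^{-\beta}).$$

Also $E|r_k'|=O(N^{-1/2})=o(N^{-\beta})$. Using Lemma 1(b) and (5), we obtain

$$E\,He_k(w)=\binom k2E[y\,He_{k-2}(w)]+o(N^{-\beta})=\frac{k!}2N^{-\beta}b_{k-2}(N)+o(N^{-\beta}).$$

Since $w$ has mean zero and variance one, up to order $z^K$ we have

$$\sum_{k\ge3}\lambda_k\frac{z^k}{k!}=\ln\Big(1+\sum_{k\ge3}E\,He_k(w)\,\frac{z^k}{k!}\Big).$$

Hence $\lambda_k=E\,He_k(w)+O(N^{-2\beta})$. ∎

## Appendix B: proof of the sum rule

Throughout, $1\le n,m\le K-2$. We use $\varphi_j\sim j^{\beta-1}/\Gamma(\beta)$ and $\psi_j\sim j^{H-1}/\Gamma(H)$.

**Variance of $U_R$.** We have

$$EU_R^2=G(0)\sum_{j=0}^R\varphi_j^2+2\sum_{j=1}^R\varphi_j\sum_{i<j}\varphi_i\,G(j-i).$$

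The first sum is bounded. By (H2), the inner sum in the second term is equivalent to $c\,B(\beta,1-\alpha)\,j^{-\beta}/\Gamma(\beta)$. With (8), this gives

$$EU_R^2\sim\omega^2\ln R.\tag{14}$$

**Covariances of the symmetric sums.** The terms of the last sum in (3) are square-integrable martingale differences. Therefore

$$E[e_n(-t,0)\,e_m(-t',0)]=\sum_{-\min(t,t')<r\le0}E\big[X_r^2\,e_{n-1}(-t,r-1)\,e_{m-1}(-t',r-1)\big].$$

Since $n+m\le p$, Hölder's inequality and Lemma 1(a) give

$$\big|E[e_n(-t,0)\,e_m(-t',0)]\big|\le C\min(t,t')\;t^{(n-1)/2}\,t'^{(m-1)/2}.\tag{15}$$

For standard jointly Gaussian variables with correlation $\rho$, one has $E[He_n(Z)He_m(Z')]=\delta_{nm}\,n!\,\rho^n$. If $t/N\to s>0$ and $t'/N\to s'>0$, the invariance principle and Lemma 1(b) thus yield

$$N^{-(n+m)/2}\,E[e_n(-t,0)\,e_m(-t',0)]\longrightarrow\delta_{nm}\frac{\min(s,s')^n}{n!}.\tag{16}$$

**Covariances of the $F_n$.** Put $M_{nm}(N,N')=E[F_n(N)F_m(N')]$. From (15) and $\sum_{j<N}\psi_j\le CN^H$,

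$$|M_{nm}(N,N')|\le C\,\frac{\min(N,N')}{\sqrt{NN'}}.\tag{17}$$

Fix $x>0$. By (15), (16) and dominated convergence, $M_{nm}(N,\lceil xN\rceil)\to\delta_{nm}M_n(x)$, where

$$\begin{aligned}
M_n(x)&=\frac{x^{-H-n/2}}{n!\,\Gamma(H)^2}\int_0^1\!\!\int_0^x(1-s)^{H-1}(x-s')^{H-1}\min(s,s')^n\,ds'\,ds\\
&=\frac{x^{-H-n/2}}{(n-1)!\,\Gamma(H+1)^2}\int_0^{\min(1,x)}(1-u)^H(x-u)^Hu^{n-1}\,du .
\end{aligned}$$

The second line uses $\min(s,s')^n=n\int_0^{\min(s,s')}u^{n-1}du$.

Since $\int_u^\infty x^{-H-n/2-1}(x-u)^Hdx=u^{-n/2}B(n/2,H+1)$, we find

$$\int_0^\infty M_n(x)\,\frac{dx}x=\frac{B(n/2,H+1)^2}{(n-1)!\,\Gamma(H+1)^2}=\frac{D_n^2}{\omega^2}.$$

Write a sum over $N'$ as an integral over $x$, with $N'=\lceil xN\rceil$. By (17), the integrand below is dominated by $C\min(x^{-1/2},x^{-3/2})$. Hence, for each $n$,

$$\sum_m\sum_{N'\ge1}\frac{|M_{nm}(N,N')|}{N'D_nD_m}\longrightarrow\frac1{\omega^2}\qquad(N\to\infty).\tag{18}$$

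**Schur's test.** Let $\eta>0$. Choose $N_0$ such that the left side of (18) is at most $(1+\eta)/\omega^2$ for all $n$ and all $N\ge N_0$. Put $z_n(N)=b_n(N)/D_n$ and

$$\Sigma=\sum_n\sum_{N=N_0}^R\frac{z_n(N)^2}N,\qquad \Phi=\sum_n\sum_{N=N_0}^R\frac{z_n(N)\,F_n(N)}{N\,D_n}.$$

By (10), $\Sigma=E[U_R\Phi]$. Expand $E\Phi^2$ and use $|zz'|\le(z^2+z'^2)/2$ together with the symmetry of the covariance. This gives $E\Phi^2\le(1+\eta)\Sigma/\omega^2$. The Cauchy–Schwarz inequality and (14) then give

$$\Sigma\le(1+\eta)\,\frac{EU_R^2}{\omega^2}=(1+\eta+o(1))\ln R.$$

By Proposition 1, $z_n(N)$ is bounded and $N^\beta\lambda_{n+2}(N)/A_{n+2}=z_n(N)+o(1)$. Divide by $\ln R$, let $R\to\infty$, and then let $\eta\to0$. This proves Theorem 1. ∎

## Appendix C: verification of the construction

Let $J_n(a,b)$ be the $n$-fold iterated Itô integral of $W$ over $[a,b]$, with $J_0=1$. It equals $(b-a)^{n/2}He_n\big((W_b-W_a)/\sqrt{b-a}\big)/n!$.

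**Lemma 2.** *For $n,m\ge1$:*

(a) *$\zeta_n(t,s)$ is square integrable, and the joint law of the variables $(t-s)^{1/2+\beta}\zeta_n(t,s)$, $n\ge1$, does not depend on $(t,s)$;*

(b) $\displaystyle\int_{-\infty}^0E[\zeta_n(0,s)\,\zeta_m(1,s)]\,ds=c\,\delta_{nm}$;

(c) $\displaystyle\int_{-1}^0E[\zeta_n(0,s)\,J_{m-1}(-1,s)]\,ds=(n/2+H)\,D_n\,\delta_{nm}$.

*Proof.* Iterated integrals of different orders are orthogonal, so we may take $m=n$.

For $n=1$, the integral in (b) is

$$\frac{\omega^2\pi\,B(\frac12-\beta,\alpha)}{\Gamma(\frac12-\beta)^2}=\omega^2\,\Gamma(\alpha)\cos\pi\beta=c.$$

The integral in (c) is $\omega\sqrt\pi/\Gamma(\frac32-\beta)=(\frac12+H)D_1$.

Now let $n\ge2$, and write $f=f_n$, $q=q_n$. The Itô isometry gives

$$E[\zeta_n(t,s)\,\zeta_n(t',s)]=\omega^2(n-1)\int_0^\infty q\Big(\frac{t-s}u\Big)\,q\Big(\frac{t'-s}u\Big)\,u^{-2-\alpha}\,du.\tag{19}$$

(a) For $t=t'=s+1$, the integral in (19) is $\int_0^\infty r^{2\beta}q(r)^2dr$. Differentiating $I^Hf(r)=r^H\Gamma(H)^{-1}\int_0^1(1-z)^{-\beta}f(rz)\,dz$ gives

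$$r^\beta q(r)=\frac1{\Gamma(H)}\int_0^1(1-z)^{-\beta}\big[Hf(rz)+rz\,f'(rz)\big]\,dz.$$

As a function of $r$, the bracket has norm $Cz^{-1/2}$ in $L^2(0,\infty)$. By Minkowski's inequality, $r^\beta q\in L^2$. The statement about the law follows from Brownian scaling, because $\mathcal K_n$ is homogeneous of degree $-n/2-\beta$.

(b) Put $x=-s$ and integrate (19) over $x>0$. By Cauchy–Schwarz, the double integral with absolute values is at most $C\int_0^\infty[x(1+x)]^{-1/2-\beta}dx<\infty$. The substitution $a=x/u$, $b=(x+1)/u$ has $dx\,du=u^3\,da\,db$ and $u=1/(b-a)$. It turns the expression in (b) into

$$\frac{\omega^2(n-1)}2\int_0^\infty\!\!\int_0^\infty|a-b|^{\alpha-1}q(a)\,q(b)\,da\,db.$$

Now use

$$B(\beta,1-\alpha)\,|a-b|^{\alpha-1}=\int_{\max(a,b)}^\infty(r-a)^{\beta-1}(r-b)^{\beta-1}\,dr.$$

By Fubini's theorem and (8), the expression equals $c\,(n-1)\int_0^\infty(I^\beta q)^2dr$. Since $I^1q=I^Hf$, applying $I^\beta$ and differentiating gives $I^\beta q=f$. Finally, $\int_0^\infty f^2=1/(n-1)$.

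(c) By the isometry, the integral equals

$$\frac{\omega\sqrt{(n-1)!}}{(n-2)!}\int_0^1u^{n-2}\int_0^{1-u}\mathcal K_n(x,u)\,dx\,du.$$

The inner integral is

$$u^{1-n/2-\beta}\,I^Hf\Big(\frac{1-u}u\Big)=\frac1{\Gamma(H)}\int_u^1(1-r)^{-\beta}r^{-n/2}\,dr.$$

Integrating first over $u\in(0,r)$ gives $\omega\,\Gamma(n/2)\big/\big(\sqrt{(n-1)!}\,\Gamma(n/2+H)\big)$, which is $(n/2+H)D_n$. ∎

**The process satisfies (H1).** By Lemma 2(a), $\mu_t$ is a continuous martingale with $\mu_t(-\infty)=0$ and $E\mu_t(s)^2=C(t-s)^{-\alpha}$. Thus

$$V_t=\int_{-\infty}^{t-1}1_{\{s\le T_t\}}\,\boldsymbol\zeta(t,s)\cdot d\mathbf W_s$$

is centred, $\mathcal G_{t-1}$-measurable and bounded by $\varepsilon$. The sequence $(X_t)$ is a shift-covariant function of the independent Brownian pieces on unit intervals. It is therefore stationary and ergodic. It satisfies (H1) and has all moments.

**Stopping is negligible at long lags.** Doob's inequality gives $P(T_t<s)\le C(t-s)^{-\alpha}$. The variable $(t-s)^{1/2+\beta}\boldsymbol\zeta(t,s)$ has a fixed square-integrable law. Hence

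$$\big\|1_{\{T_t<s\}}\,\boldsymbol\zeta(t,s)\big\|_2=o\big((t-s)^{-1/2-\beta}\big)\qquad\text{as }t-s\to\infty.\tag{20}$$

**The process satisfies (H2).** For $j\ge1$ we have $G(j)=E[Y_0V_j]$.

The variable $Y_0-V_0=(1+V_0)(\xi_0^2-1)$ is $\mathcal G_0$-measurable and has mean zero given $\mathcal G_{-1}$. It is therefore correlated only with the part of $V_j$ that comes from $s\in[-1,0]$. That part has norm $O(j^{-1/2-\beta})=o(j^{-\alpha})$.

For the remaining term, the isometry gives

$$E[V_0V_j]=\int_{-\infty}^{-1}E\big[1_{\{s\le T_0\}}1_{\{s\le T_j\}}\,\boldsymbol\zeta(0,s)\cdot\boldsymbol\zeta(j,s)\big]\,ds.$$

Put $s=-jx$ and multiply by $j^\alpha$. The integrand is dominated by $C[x(1+x)]^{-1/2-\beta}$. By (20) and Brownian scaling, it converges to $E[\boldsymbol\zeta(0,-x)\cdot\boldsymbol\zeta(1,-x)]$. Lemma 2(b) gives

$$j^\alpha G(j)\to c\sum_{n\ge0}\theta_n^2=c.$$

Lemma 1 and Proposition 1 now apply to this process at every order.

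**The amplitudes.** Fix $n\ge1$, with $\theta_n=0$ if $n>K-2$. Since $E(\xi_0^2-1)=E[\xi_0(\xi_0^2-1)]=0$, we have $L_n(t)=E[V_0\,e_n(-t,0)]$.

Fix $\delta\in(0,1)$. Split the integral defining $V_0$ at $s=-\lceil\delta t\rceil$, and write $V_0=V^{\rm far}+V^{\rm near}$.

The near part is a sum of martingale differences $\Delta_r$ over the intervals $[r-1,r]$, where $-\delta t<r\le-1$. They satisfy $\|\Delta_r\|_2\le C|r|^{-1/2-\beta}$. By (3) and Lemma 1(a),

$$\big|E[V^{\rm near}e_n(-t,0)]\big|=\Big|\sum_rE\big[\Delta_rX_r\,e_{n-1}(-t,r-1)\big]\Big|\le C\,\delta^{1/2-\beta}\,t^{n/2-\beta},\tag{21}$$

with $C$ independent of $\delta$.

For the far part, (20) gives $t^\beta\|V^{\rm far}-\mu_0(-\delta t)\|_2\to0$. By scaling, $t^\beta\mu_0(-\delta t)$ is the fixed square-integrable functional $\Psi=\mu_0(-\delta)$, evaluated on the Brownian motion $\mathbf W^{(t)}_s=t^{-1/2}\mathbf W_{ts}$.

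By (11), $E[X_1(W_1-W_0)]=\varrho$ and $E[X_1(W_1'-W_0')]=0$. The vector invariance principle gives, in the sense of finite-dimensional laws,

$$\Big(\mathbf W^{(t)},\ t^{-1/2}\!\!\sum_{-t<r\le0}\!X_r\Big)\Longrightarrow\Big(\mathbf W,\ \varrho\,(W_0-W_{-1})+\sqrt{1-\varrho^2}\,Z\Big),$$

where $Z$ is standard Gaussian and independent of $\mathbf W$.

Approximate $\Psi$ in $L^2$ by bounded continuous functions of finitely many increments. The error does not depend on $t$, because the law of $\mathbf W^{(t)}$ does not. Now apply Lemma 1(b) and Mehler's identity $E\,He_n(\varrho x+\sqrt{1-\varrho^2}Z)=\varrho^nHe_n(x)$. We obtain

$$\begin{aligned}
t^{\beta-n/2}E[V^{\rm far}e_n(-t,0)]&\longrightarrow\varrho^n\,E[\Psi\,J_n(-1,0)]\\
&=\varrho^n\theta_n\int_{-1}^{-\delta}E[\zeta_n(0,s)\,J_{n-1}(-1,s)]\,ds.
\end{aligned}$$

Let $\delta\to0$ and use (21) and Lemma 2(c). This gives

$$t^{\beta-n/2}L_n(t)\to\varrho^n\theta_n\,(n/2+H)\,D_n.$$

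Summing over $t$ in (5) gives $b_n(N)\to\varrho^n\theta_nD_n$. By Proposition 1,

$$N^\beta\lambda_{n+2}(N)\to\varrho^n\theta_nA_{n+2}.$$

This limit is $a_{n+2}$ for $n\le K-2$ and zero otherwise, which proves Theorem 2. ∎
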